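\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\cv}{\operatorname{cv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\begin{document}

\title[The rescaled entropy formula]{A short proof of the rescaled entropy formula for permutative cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burguet proved that the rescaled entropy of a $d$-dimensional permutative cellular automaton on $q$ symbols is $R\log q$, where $R$ is the radius of the smallest ball containing the domain of the automaton and the origin. We give a short and elementary proof. We compute exactly the entropy seen through any convex window, and then average over the translates of the window, which turns this entropy into a volume.
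\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rate at which a multidimensional cellular automaton brings information into a large window. The basic example is the algebraic automaton
$$f\big((x_j)_j\big)=\Big(\sum_{i\in I}a_ix_{i+j}\Big)_j$$
on $(\mathbb F_q)^{\mathbb Z^d}$, where $q$ is prime, $I\subset\mathbb Z^d$ is finite and $a_i\in\mathbb F_q^*$. Put $I'=I\cup\{0\}$. The topological entropy of $f$ is $\diam(I')\log q$ when $d=1$ \cite{Wa}, but it is infinite when $d\geq2$ and $I'\neq\{0\}$ \cite{MW,DMM}. Following earlier renormalizations \cite{Lak,Bla}, Burguet \cite{Bu} divided the entropy seen through a large convex window by the perimeter of the window. He computed the resulting rescaled entropy $h^d_{top}(f)$, whose definition is recalled in Section \ref{ca}.

\begin{theorem}[Burguet]\label{alg}
Let $R_{I'}$ be the radius of the smallest ball containing $I'$. The algebraic automaton above satisfies
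$$h^d_{top}(f)=R_{I'}\log q.$$
\end{theorem}

He obtained the same formula for all permutative automata, and we prove it in that generality (Theorem \ref{main}). Let $\partial^-J$ be the set of points $z$ of a convex window $J$ with $z+I\not\subset J$. We show that the entropy seen through $J$ is \emph{exactly} $\log q$ times the number of integer points of $\partial^-J$. Its mean over the translates of $J$ is therefore $\log q$ times the volume of $\partial^-J$, and this volume is easily compared with the perimeter.

The proof in \cite{Bu} (we refer to the arXiv version) estimates the number of integer points up to an error of the order of the perimeter, by means of the Bokowski--Hadwiger--Wills inequality and the derivative of the volume of parallel bodies. The error is then removed by passing to the iterates $f^k$, which requires a power rule and the permutativity of the iterates. Degenerate bounding spheres are treated separately. None of these steps is needed here, and no result of \cite{Bu} is used.

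Several ideas are borrowed. The exact count is closest to Salo's theorem that, in a totally extremally permutive subshift, locally legal patterns of convex shape are globally legal \cite{Sa}. Applied to space-time diagrams, his theorem gives Proposition \ref{exact} for automata permutative at all the vertices of the convex hull of $I$, in particular for algebraic ones. Filling one corner at a time and the midpoint argument, as in Lemma \ref{ext}, are also found in \cite{Sa}. Burguet's permutativity assumption is weaker, and we give a direct argument which covers it. The easy upper bound in Proposition \ref{exact} appears in \cite{Bu}, and in \cite{Bla} for squares. The prisms of Lemma \ref{up} and the polytopes of Lemma \ref{low} are those of \cite{Bu}, used more directly. Averaging a lattice point count over translations goes back to Blichfeldt \cite{Bli}.

Section \ref{conv} fixes the geometric notation, and Section \ref{size} measures the set $\partial^-J$. Section \ref{ca} contains the dynamical definitions. The entropy formula is proved in Section \ref{perm}.

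\section{Background on convex sets}\label{conv}

\subsection{Convex domains and exhaustions}
For $E\subset\mathbb R^d$ we write $\underline E=E\cap\mathbb Z^d$, $\cv(E)$ for the convex hull and $V(E)$ for the volume. Sums of sets are Minkowski sums. A \textbf{convex body} is a nonempty compact convex set, and a \textbf{convex domain} is a convex body with the origin in its interior. The \textbf{perimeter} $p(J)$ of a convex body $J$ with nonempty interior is the $(d-1)$-dimensional measure of its boundary. It is homogeneous of degree $d-1$, nondecreasing under inclusion and continuous in the Hausdorff topology (see e.g.\ \cite{Sch}).

For $d\geq2$, a \textbf{convex exhaustion} is a sequence $(J_n)_n$ of convex domains such that $p(J_n)\to\infty$ and $p(J_n)^{-\frac1{d-1}}J_n$ converges to a convex domain. An example is $(nO)_{n\geq1}$ for any convex domain $O$. For $d=1$ the perimeter is always $2$, and we only ask that the endpoints of $J_n$ tend to $-\infty$ and $+\infty$.

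\subsection{Internal boundary}
We fix a finite set $I\subset\mathbb Z^d$ and put $I'=I\cup\{0\}$ and $\mathbb I=\cv(I')$. The smallest closed Euclidean ball containing $I'$ is denoted by $B(c,R)$, so that $R=R_{I'}$. The \textbf{erosion} and the \textbf{internal boundary} of a convex body $J$ are
$$J\ominus I'=\{z\in\mathbb R^d : z+I'\subset J\}\subset J\qquad\text{and}\qquad\partial^-J=J\setminus(J\ominus I').$$

\section{Size of the internal boundary}\label{size}

\subsection{Counting integer points on average}

\begin{lemma}\label{mean}
Every convex body $K$ satisfies
$$\int_{[0,1]^d}\sharp\,\underline{\partial^-(K+t)}\,dt=V(\partial^-K).$$
\end{lemma}

\begin{proof}
A point $j$ lies in $\partial^-(K+t)$ if and only if $j-t\in\partial^-K$. The integral is thus the sum over $j\in\mathbb Z^d$ of the volumes of $\partial^-K\cap(j-[0,1]^d)$, and the cubes $j-[0,1]^d$ tile $\mathbb R^d$.
\end{proof}

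\subsection{Volume and perimeter}

\begin{lemma}\label{up}
Every convex polytope $K$ with nonempty interior satisfies $V(\partial^-K)\leq R\,p(K)$.
\end{lemma}

\begin{proof}
Let $K_R=\{z : B(z,R)\subset K\}$. Since $I'\subset B(c,R)$, we have $K_R-c\subset K\ominus I'$, hence $V(\partial^-K)\leq V(K\setminus K_R)$. Given $z\in K\setminus K_R$, take a facet of $K$ whose hyperplane is nearest to $z$, say at distance $r$. Then $B(z,r)\subset K$, so $r<R$ and the orthogonal projection of $z$ on the hyperplane belongs to the facet. Thus $K\setminus K_R$ is covered by the right prisms of height $R$ built inwards on the facets. Their volumes add up to $R\,p(K)$.
\end{proof}

The constant $R$ cannot be improved.

\begin{lemma}\label{low}
For every $\rho<R$ there is a convex domain $O$ with
$$\liminf_{s\to\infty}\frac{V(\partial^-(sO))}{p(sO)}\geq\rho.$$
\end{lemma}

\begin{proof}
We may assume $R>0$. The origin lies in the convex hull of $W=\{i-c : i\in I',\ |i-c|=R\}$. Indeed, otherwise some vector $e$ has $e\cdot w>0$ for all $w\in W$, and for small $t>0$ all the points of $I'$ are at distance less than $R$ from $c+te$. So $\sum_{u\in U}\alpha_uu=0$ for some nonempty $U\subset W$ and some $\alpha_u>0$. Choose orthonormal coordinates in which $U$ spans the first factor of $\mathbb R^m\times\mathbb R^{d-m}$, where $1\leq m\leq d$. For $N>0$ put
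$$T=\{z\in\mathbb R^m : z\cdot u\leq R\text{ for all }u\in U\},\qquad O=T\times[-N,N]^{d-m}.$$
The relation $\sum\alpha_uu=0$ bounds each $z\cdot u$ from below on $T$, so $T$ is bounded and $O$ is a convex domain. The hyperplanes of the facets of $T$ are at distance $1$ from the origin. Cutting $T$ into pyramids with apex $0$, we see that its perimeter in $\mathbb R^m$ is $m$ times its volume. Therefore
$$p(sO)=s^{d-1}\Big(m+\frac{d-m}N\Big)V(O).$$

Let $s>R$ and $z\in sO\ominus I'$. For each $u\in U$ the point $z+c+u$ lies in $sO$, and in particular $(z+c)\cdot u\leq sR-R^2$. Hence $z+c\in(s-R)T\times s[-N,N]^{d-m}$. It follows that
$$V(\partial^-(sO))\geq\big(s^m-(s-R)^m\big)s^{d-m}\,V(O).$$
The lower limit in the statement is thus at least $\frac{mR}{m+(d-m)/N}$, which exceeds $\rho$ for large $N$.
\end{proof}

\section{Cellular automata and their rescaled entropy}\label{ca}

Let $\mathcal A$ be an alphabet with $q$ symbols and let $X=\mathcal A^{\mathbb Z^d}$. A \textbf{cellular automaton} (CA) with domain $I$ and local rule $F:\mathcal A^I\to\mathcal A$ is the map $f:X\to X$ given by $(fx)_j=F\big((x_{j+i})_{i\in I}\big)$. It is \textbf{permutative at} $i\in I$ if $F$ is a bijective function of its $i$-th argument whenever the other arguments are fixed. As in \cite{Bu}, we call $f$ \textbf{permutative} if it is permutative at each nonzero vertex of $\mathbb I$.

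For a bounded set $J\subset\mathbb R^d$, let $\mathsf P_J$ be the partition of $X$ according to the coordinates in $\underline J$. The atoms of $\mathsf P_J^n=\bigvee_{k=0}^{n-1}f^{-k}\mathsf P_J$ correspond to the \textbf{itineraries} $\big((f^kx)|_{\underline J}\big)_{0\leq k<n}$ of the points $x\in X$. The entropy seen through $J$ is
$$h_{top}(f,\mathsf P_J)=\lim_n\frac1n\log\sharp\mathsf P_J^n.$$
It is a nondecreasing function of $\underline J$. The \textbf{rescaled entropy} is
$$h^d_{top}(f)=\sup_{(J_n)_n}\ \limsup_n\frac{h_{top}(f,\mathsf P_{J_n})}{p(J_n)},$$
where $(J_n)_n$ ranges over the convex exhaustions. In particular $h^1_{top}(f)=h_{top}(f)/2$.

\section{Entropy formula in the permutative case}\label{perm}

From now on $f$ is a permutative CA on $X$ with domain $I$. Algebraic CA are permutative, so the next statement contains Theorem \ref{alg}.

\begin{theorem}[Burguet]\label{main}
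In every dimension $d\geq1$ we have $h^d_{top}(f)=R_{I'}\log q$.
\end{theorem}

We will deduce it from an exact formula.

\begin{prop}\label{exact}
Every convex body $J$ satisfies $h_{top}(f,\mathsf P_J)=\sharp\,\underline{\partial^-J}\cdot\log q$.
\end{prop}

Fix a convex body $J$. The sites which can influence $\underline J$ belong to
$$L=\{a+i_1+\dots+i_k : a\in\underline J,\ k\geq0,\ i_1,\dots,i_k\in I\}.$$
Indeed $\underline J\subset L$ and $L+I\subset L$, so the itineraries of $x$ depend only on $x|_L$.

\begin{lemma}\label{ext}
Let $x,y\in X$ with $fx=y$ on $\underline{J\ominus I'}$. Then there is $x'\in X$ with $x'=x$ on $\underline J$ and $fx'=y$ on $L$.
\end{lemma}

\begin{proof}
The set $\mathbb Z^d\setminus J$ is at positive distance from $J$. For small $\epsilon>0$, the strictly convex function $g(z)=\dist(z,J)+\epsilon|z|^2$ therefore satisfies
\begin{equation}\label{sep}
g(a)<g(b)\qquad\text{for all }a\in\underline J\text{ and }b\in\mathbb Z^d\setminus J.
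\end{equation}
Let $D=L\setminus(J\ominus I')$. For $j\in D$, let $M_j$ be the maximum of $g$ on $j+\mathbb I$, and choose a vertex $u_j$ of $\mathbb I$ with $g(j+u_j)=M_j$. We check two properties.

\smallskip
(a) \emph{For $j\in D$ we have $j+u_j\notin J$ and $u_j\neq0$.}

The set $j+I'$ contains an integer point outside $J$, so $j+u_j\notin J$ by \eqref{sep}. If $j\in J$, this forces $u_j\neq0$. If $j\notin J$, write $j=a+kv$ with $a\in\underline J$, $k\geq1$ and $v\in\mathbb I$. Then $j$ lies strictly between $a$ and $j+v$, and $g(a)<g(j)$. Convexity gives $g(j)<g(j+v)\leq M_j$, so again $u_j\neq0$.

\smallskip
(b) \emph{If $j,j'\in D$ are distinct and $M_{j'}\leq M_j$, then $j+u_j\notin j'+I'$.}

Suppose $j+u_j=j'+v$ with $v\in I'$. The points $j+v$ and $j'+u_j$ differ by $2(j-j')\neq0$, and $g\leq M_j$ at both of them. But $g=M_j$ at their midpoint $j+u_j$, which contradicts strict convexity.

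\smallskip
Since $M_j\geq\epsilon|j|^2$, we can list $D$ as a sequence along which $M_j$ is nondecreasing. Start from $x$ and run through the list. At the site $j$, reset the coordinate $j+u_j$ so that the image of the current configuration takes the value $y_j$ at $j$. This is possible because $u_j$ is a nonzero vertex of $\mathbb I$. By (b), no later step touches $j+I'$. So each coordinate is reset at most once, and the limit configuration $x'$ satisfies $fx'=y$ on $D$. By (a) we have $x'=x$ on $\underline J$, hence also $fx'=fx=y$ on $\underline{J\ominus I'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
Call a sequence $(w^0,\dots,w^{n-1})$ of patterns on $\underline J$ \emph{admissible} if
$$w^{k+1}_j=F\big((w^k_{j+i})_{i\in I}\big)\qquad\text{for all }j\in\underline{J\ominus I'}\text{ and }0\leq k<n-1.$$
In such a sequence $w^0$ is arbitrary, and each further pattern is arbitrary on $\underline{\partial^-J}$ and determined elsewhere. So there are $q^{\sharp\underline J+(n-1)\sharp\underline{\partial^-J}}$ admissible sequences of length $n$. Every itinerary is admissible, and it suffices to prove the converse.

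We argue by induction on $n$, the case $n=1$ being clear. Let $(w^0,\dots,w^{n-1})$ be admissible with $n\geq2$. Take $y$ with itinerary $(w^1,\dots,w^{n-1})$ and any $x$ extending $w^0$. Then $fx=y$ on $\underline{J\ominus I'}$, and Lemma \ref{ext} gives $x'$ extending $w^0$ with $fx'=y$ on $L$. Thus $fx'$ has the same itineraries as $y$, and $x'$ has itinerary $(w^0,\dots,w^{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d=1$, every long enough interval $J$ has $\sharp\,\underline{\partial^-J}=\diam(I')=R\,p(J)$, and Proposition \ref{exact} concludes. Let $d\geq2$. By Proposition \ref{exact} and Lemma \ref{mean}, every convex body $K$ satisfies
\begin{equation}\label{key}
\int_{[0,1]^d}h_{top}(f,\mathsf P_{K+t})\,dt=V(\partial^-K)\log q.
\end{equation}

\emph{Upper bound.} Let $(J_n)_n$ be a convex exhaustion. The polytope $K_n=\cv(\underline{J_n})+[-1,0]^d$ satisfies $\underline{J_n}\subset K_n+t$ for all $t\in[0,1]^d$. By \eqref{key} and Lemma \ref{up},
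$$h_{top}(f,\mathsf P_{J_n})\leq V(\partial^-K_n)\log q\leq R\,p(K_n)\log q\leq R\,p\big(J_n+[-1,0]^d\big)\log q.$$
After scaling by $p(J_n)^{-\frac1{d-1}}$, the sets $J_n$ and $J_n+[-1,0]^d$ converge to the same convex domain, so the ratio of their perimeters tends to $1$. Hence $h^d_{top}(f)\leq R\log q$.

\emph{Lower bound.} Let $\rho<R$, take $O$ as in Lemma \ref{low}, and fix $a>0$ with $[0,1]^d\subset aO$. For $n>a$ and $t\in[0,1]^d$ we have $(n-a)O+t\subset nO$. So \eqref{key} gives
$$h_{top}(f,\mathsf P_{nO})\geq V\big(\partial^-((n-a)O)\big)\log q.$$
As $p((n-a)O)/p(nO)\to1$, the exhaustion $(nO)_n$ shows that $h^d_{top}(f)\geq\rho\log q$. We conclude by letting $\rho$ tend to $R$.
\end{proof}

\begin{rem}
When $I'\neq\{0\}$ the uniform Bernoulli measure $\lambda$ is $f$-invariant \cite{Wi}, and it is asked in \cite[Section 7]{Bu} whether $\lambda$ maximizes the rescaled entropy. The argument above shows that it does (see \cite{Bla,Sa} for special cases). Let $(w^0,\dots,w^{n-1})$ be admissible, with $n\geq2$, and condition $\lambda$ on $x|_{\underline J}=w^0$. By (a) and (b), each $(fx)_j$ with $j\in D$ depends bijectively on a coordinate which lies outside $J$ and is read by no earlier site of the list. These symbols are therefore independent and uniform, so $(fx)|_L$ is uniformly distributed among the patterns that agree with $w^1$ on $\underline{J\ominus I'}$. Denoting atoms by their itineraries, we get
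$$\lambda[w^0,\dots,w^{n-1}]=q^{-\sharp\underline{\partial^-J}}\,\lambda[w^1,\dots,w^{n-1}].$$
By induction all the atoms of $\mathsf P^n_J$ have the same measure. Hence $h_\lambda(f,\mathsf P_J)=h_{top}(f,\mathsf P_J)$ for every convex body $J$.
\end{rem}

\end{document}
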